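\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Hopf subalgebras of GK-dimension two]{A short proof of the existence of
Hopf subalgebras of GK-dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhuang proved that a pointed Hopf domain over an algebraically closed field of
characteristic zero has a Hopf subalgebra of Gelfand-Kirillov dimension two,
provided that its own dimension is finite and at least two. We give a short
proof of this theorem, based on two elementary linear independence results for
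skew-primitive elements.
\end{abstract}

\maketitle

\section{Introduction}

Hopf domains of Gelfand-Kirillov dimension (GK-dimension) two have been studied
in detail by Goodearl and Zhang \cite{GZ} and by Wang, Zhang and Zhuang
\cite{WZZ2}; see \cite{BZ} for a survey. A theorem of Zhuang
\cite[Theorem 1.1]{Z} locates one of these algebras inside every pointed Hopf
domain of larger finite GK-dimension. The aim of this paper is to prove that
theorem by a short direct argument. We write $G(H)$ for the group of group-like
elements of a Hopf algebra $H$, $k[G]$ for the group algebra of a group $G$, and
$\{H_n\}_{n\ge0}$ for the coradical filtration of $H$.

\begin{theorem}[Zhuang]\label{main}
Assume that $k$ is algebraically closed of characteristic $0$. Let $H$ be a
pointed Hopf $k$-algebra which is a domain with $2\le\GK H<\infty$, and put
$G=G(H)$. Then some Hopf subalgebra of $H$ has GK-dimension $2$. More precisely,
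there is a Hopf algebra embedding into $H$ of
\begin{enumerate}
\item[\textup{(1)}] $U(\mathbf h)$ for a $2$-dimensional Lie algebra
$\mathbf h$, when $\GK k[G]=0$;
\item[\textup{(2)}] $k[\mathbb Z^2]$, when $\GK k[G]\ge2$;
\item[\textup{(3)}] $A(b,\xi)$ or $C(b+1)$ \textup{(}see Example
\ref{AC}\textup{)} for some $b\in\mathbb Z$ and $\xi\in k^\times$, when
$H_1\supsetneq H_0$ and $\GK k[G]\ge1$.
\end{enumerate}
\end{theorem}

Most of the difficulty is in part (3), and it is of two kinds. One has to find a
group-like element and a skew-primitive element that satisfy the defining
relation of $A(b,\xi)$ or $C(b+1)$. Then one has to show that they satisfy no
further relation.

In \cite{Z} the first step is done by computing the coradical filtration and the
skew-primitive elements of a free pointed Hopf algebra $F(t)$, and the later
papers \cite{WZZ1,WZZ2} quote the result. In Section \ref{products} we replace
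this analysis by a count: $n$ independent $(1,g)$-primitive elements have $2^n$
independent ordered products. The same count supplies the Lie subalgebra in part
(1). The use of ordered square-free products to force infinite GK-dimension is
due to Rosso \cite[Corollary 18, Lemma 19]{R}, and was developed by
Andruskiewitsch, Angiono and Heckenberger (see \cite[\S2.2]{AAH}). They work in
Nichols algebras; the version below holds in any Hopf algebra and assumes nothing
about the braiding.

For the second step, \cite{Z} uses Goldie's theorem, the commutativity of domains
of GK-dimension one, and the classification of Hopf domains of that dimension
\cite[Lemma 4.5, Proposition 2.1]{GZ}. We use the following statement instead.
It involves no growth condition and no commutation relation.

\begin{theorem}\label{powers}
Let $H$ be a pointed Hopf domain over an algebraically closed field, and let
$y\notin H_0$ be a $(1,g)$-primitive element. Then the elements $hy^n$, with
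$h\in G(H)$ and $n\ge0$, are linearly independent.
\end{theorem}

The closest earlier result is the PBW theorem of Wang, Zhang and Zhuang
\cite[Theorem 1.5]{WZZ1}. It does not need $H$ to be a domain, and it gives this
conclusion when $g$ and $y$ commute up to a scalar $\xi$ and a term of $H_0$,
with $\xi$ equal to $1$ or not a root of unity. For domains, the remaining roots
of unity are treated in \cite[Lemma 1.6]{WZZ2}, again by means of
\cite[Lemma 4.5]{GZ}. Our proof, in Section \ref{domains}, has no cases and no
$q$-binomial coefficients. It rests on the substitution $y\mapsto y+\mu g$, which
appears for $q$-commuting elements in the proof of \cite[Lemma 2.3]{WZZ2}.

Theorem \ref{main} is deduced in Section \ref{final}. In part (1), a standard
bound on the coradical filtration replaces the cocycle computation of \cite{Z};
we also avoid the structure theory of connected Hopf algebras developed later in
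\cite{Z2}. Part (2) is a statement about groups of polynomial growth. Our
argument for it is a shortened form of the one in \cite{Z} and, like that one,
starts from Gromov's theorem. Everything else that we quote is textbook material.

\section{Preliminaries}\label{prelim}

The base field $k$ is algebraically closed. It is assumed to have characteristic
$0$ in (H3) below, in Proposition \ref{connected} and in Theorem \ref{main}.
Let $H$ be a Hopf algebra and $G=G(H)$. For $g\in G$, the space of
\textbf{$(1,g)$-primitive} elements is
$$P_g=\{y\in H\mid \Delta(y)=y\otimes1+g\otimes y\}.$$
In particular $P_1$ is the Lie algebra of primitive elements. We have
\begin{equation}\label{trivial}
P_g\cap k[G]=k(g-1).
\end{equation}
Indeed, if $y=\sum c_hh$ lies in $P_g$, then the coefficient of $h\otimes h$ in
$\Delta(y)$ shows that $c_h=0$ for $h\ne1,g$, and the counit axiom gives
$\epsilon(y)=0$.

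Starting from the coradical $H_0$, the \textbf{coradical filtration} is given by
\begin{equation}\label{corad}
H_n=\Delta^{-1}(H_0\otimes H+H\otimes H_{n-1}).
\end{equation}
We call $H$ \textbf{pointed} if $H_0=k[G]$ and \textbf{connected} if $H_0=k$.
The following facts hold for pointed $H$.
\begin{enumerate}
\item[(H1)] $H=\bigcup_nH_n$, $\Delta(H_n)\subset\sum_{i=0}^nH_i\otimes H_{n-i}$
and $H_iH_j\subset H_{i+j}$ \cite[Theorem 5.2.2, Lemma 5.2.8]{Mont}.
\item[(H2)] $H_1=H_0+\sum_{g,h\in G}hP_g$ \cite[Theorem 5.4.1]{Mont}. Thus, if
$H\ne H_0$, then some $P_g$ is not contained in $H_0$.
\item[(H3)] In characteristic $0$, the Hopf algebra map $U(\mathbf h)\to H$ is
injective for every Lie subalgebra $\mathbf h\subset P_1$
\cite[Theorem 5.3.1, Proposition 5.5.3]{Mont}.
\item[(H4)] Every non-zero left $H$-comodule contains a $1$-dimensional
subcomodule, that is, an element $w\ne0$ with coaction $w\mapsto u\otimes w$ for
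some $u\in G$ \cite[\S5.1]{Mont}.
\end{enumerate}

The GK-dimension of an algebra is the supremum of $\limsup_n\log_n\dim V^n$ over
its finite-dimensional subspaces $V$ containing $1$. For part (2) of Theorem
\ref{main} we need three facts about a finitely generated group $L$.
\begin{enumerate}
\item[(G1)] If $\GK k[L]<\infty$, then $L$ has a nilpotent subgroup of finite
index (Gromov \cite{Gr}; see \cite[Theorem 11.1]{KL}).
\item[(G2)] A subgroup $N$ of finite index in $L$ is finitely generated, and
$\GK k[N]=\GK k[L]$ \cite[Proposition 5.5]{KL}.
\item[(G3)] If $L$ is infinite and nilpotent, then it has a central element of
infinite order \cite[\S5.2]{Rob}.
\end{enumerate}

Finally, in a domain over $k$ every algebraic element is a scalar, as one sees by
splitting its minimal polynomial into linear factors. In particular, $G$ is
torsion-free when $H$ is a domain.

\section{Products of skew-primitive elements}\label{products}

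In this section $H$ is an arbitrary Hopf algebra. Given $y_1,\dots,y_n\in H$ and
a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$, we put
$y_I=y_{i_1}\cdots y_{i_r}$, with $y_\emptyset=1$.

\begin{lemma}\label{squarefree}
If $y_1,\dots,y_n\in P_g$ are linearly independent modulo $k[G]$, then the $2^n$
elements $y_I$ are linearly independent.
\end{lemma}

\begin{proof}
Expanding the product of the $\Delta(y_i)$ gives
$$\Delta(y_I)=\sum_{J\subset I}y_{I,J}\otimes y_J,$$
where $y_{I,J}$ is the word $y_I$ with each letter $y_j$, $j\in J$, replaced by
$g$. Suppose that there is a non-trivial relation
$\sum_{|I|\le r}\lambda_Iy_I=0$, and take one with $r$ minimal. Then $r\ge1$ and
the $y_J$ with $|J|<r$ are independent. Apply $\Delta$ to the relation and reduce
the first tensor factor modulo $k[G]$. The terms with $J=I$ vanish, so only sets
$J$ with $|J|<r$ remain. For $|J|=r-1$, the coefficient of $y_J$ gives
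\begin{equation}\label{coefficient}
\sum_{i\notin J}\lambda_{J\cup\{i\}}\,y_{J\cup\{i\},J}\in k[G].
\end{equation}
Among the $r$-element sets $I$ with $\lambda_I\ne0$, choose one whose largest
element $m$ is as small as possible, and take $J=I\setminus\{m\}$. By this
choice, every $i$ that contributes to \eqref{coefficient} satisfies $i\ge m$, so
that $y_{J\cup\{i\},J}=g^{r-1}y_i$. Cancelling $g^{r-1}$, we get
$\sum_{i\ge m}\lambda_{J\cup\{i\}}y_i\in k[G]$. This contradicts the hypothesis,
since $\lambda_{J\cup\{m\}}\ne0$.
\end{proof}

The lemma yields eigenvectors for the adjoint action. Case (a) of the next
proposition contains \cite[Theorem 1.2]{Z}.

\begin{proposition}\label{eigen}
Assume that $\GK H<\infty$. Let $g\in G$, and define a linear map $T:H\to H$ and
an element $z\in P_g$ in one of the following two ways:
\begin{enumerate}
\item[\textup{(a)}] $T(a)=xax^{-1}$ and $z=g-1$, where $x\in G$ commutes with $g$;
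\item[\textup{(b)}] $T(a)=xa-ax$ and $z=x$, where $g=1$ and $x\in P_1$.
\end{enumerate}
For every $y\in P_g\setminus kz$, the span of $y,Ty,T^2y,\dots$ contains an
element $f\in P_g\setminus kz$ such that $Tf=\xi f+\beta z$ for some
$\xi,\beta\in k$.
\end{proposition}

\begin{proof}
In both cases $T$ preserves $P_g$ and $kz$, and $P_g\cap k[G]\subset kz$ by
\eqref{trivial}. Put $y_i=T^{i-1}y$ for $i\ge1$. Let $V$ be the span of $1,x,y$
and, in case (a), $x^{-1}$. Then $y_i\in V^{2i-1}$, and hence $y_I\in V^{n^2}$ for
all $I\subset\{1,\dots,n\}$. If the $y_i$ were independent modulo $kz$, they would
be independent modulo $k[G]$, and Lemma \ref{squarefree} would give
$\dim V^{n^2}\ge2^n$ for all $n$. This is impossible because $\GK H<\infty$.

So some $y_n$ is a combination of $y_1,\dots,y_{n-1}$ modulo $kz$. The images of
the $y_i$ therefore span a non-zero, finite-dimensional, $T$-stable subspace of
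$P_g/kz$. Take for $f$ a combination of the $y_i$ whose image is an eigenvector.
\end{proof}

\section{Powers of a skew-primitive element in a domain}\label{domains}

Here we prove Theorem \ref{powers}. Let $H$ be a pointed Hopf domain and
$y\in P_g\setminus k[G]$. As $y$ is not a scalar, the subalgebra $B=k[y]$ is a
polynomial ring. It is also a left coideal, that is,
$\Delta(B)\subset H\otimes B$, because $\Delta(y)\in H\otimes B$.

\begin{lemma}\label{nogrouplike}
The only group-like element of $B$ is $1$.
\end{lemma}

\begin{proof}
Suppose that $p(y)$ is group-like for a non-constant polynomial $p$. Let $\mu$ be
a root of $p$, and let $\chi:B\to k$ be evaluation at $\mu$. The algebra map
$(\id\otimes\chi)\Delta:B\to H$ sends $y$ to $y+\mu g$. Applying it to $p(y)$, we
find
$$p(y+\mu g)=(\id\otimes\chi)\bigl(p(y)\otimes p(y)\bigr)=p(y)\,p(\mu)=0.$$
Thus $y+\mu g$ is algebraic, and so it is a scalar. This contradicts
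$y\notin k[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
The elements $hy^n$, $n\ge0$, form a basis of $hB$, so we must show that the
summation map $\bigoplus_{h\in G}hB\to H$ is injective. Each $hB$ is a left
coideal, and the map is a morphism of left $H$-comodules. If its kernel is not
zero, then by (H4) the kernel contains a non-zero family $(w_h)$ with
$\Delta(w_h)=u\otimes w_h$ for all $h$ and one fixed $u\in G$. Applying
$\id\otimes\epsilon$ gives $w_h=\epsilon(w_h)u$. Hence $w_h\ne0$ implies
$h^{-1}u\in B$, and then $h=u$ by Lemma \ref{nogrouplike}. So the family has
exactly one non-zero member, and its sum cannot be $0$.
\end{proof}

\section{Main Theorem}\label{final}

We first recall the Hopf algebras that occur in part (3). They come from
\cite[Constructions 1.1 and 1.4]{GZ}, and we use the presentations of \cite{Z}.

\begin{example}\label{AC}
For $b\in\mathbb Z$ and $\xi\in k^\times$, let
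\begin{align*}
A(b,\xi)&=k\langle x^{\pm1},y\mid xy=\xi yx\rangle,\\
C(b+1)&=k\langle x^{\pm1},y\mid xy=yx+x^{b+1}-x\rangle,
\end{align*}
with $x$ group-like and $y$ $(1,x^b)$-primitive. Only $A(0,\xi)$, $A(1,\xi)$ and
$C(2)$ will be needed. For $i\in\mathbb Z$ we have $yx^i=\xi^{-i}x^iy$ in
$A(b,\xi)$, and $yx^i=x^iy-i(x^{i+1}-x^i)$ in $C(2)$. By induction, in these
algebras the $n$-th power of the span of $1,x^{\pm1},y$ is spanned by the
$(n+1)^2$ monomials $x^iy^j$ with $j\ge0$ and $|i|+j\le n$. The monomials $x^iy^j$
therefore span the algebra. They are independent (this is well known, and in the
cases we use it also follows from the proof of Proposition \ref{mixed}), so the
GK-dimension is $2$.
\end{example}

We treat in turn group algebras, connected Hopf algebras, and pointed Hopf
algebras of neither kind.

\begin{proposition}\label{group}
Any group $G$ with $2\le\GK k[G]<\infty$ contains a copy of $\mathbb Z^2$.
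\end{proposition}

\begin{proof}
By the definition of GK-dimension, $G$ has a finitely generated subgroup $N$ with
$\GK k[N]>1$. By (G1) and (G2) we may take $N$ nilpotent. By (G3), $N$ has a
central element $c$ of infinite order. Since $\GK k[\langle c\rangle]=1$, (G2)
shows that $N/\langle c\rangle$ is infinite. By (G3) again, some $h\in N$ has
infinite order modulo $\langle c\rangle$. Then
$\langle c,h\rangle\cong\mathbb Z^2$.
\end{proof}

\begin{proposition}\label{connected}
In characteristic $0$, a connected Hopf algebra $H$ with $2\le\GK H<\infty$ has a
Hopf subalgebra $U(\mathbf h)$ with $\dim\mathbf h=2$.
\end{proposition}

\begin{proof}
Let $n\ge2$. By \eqref{corad}, the map $H\to H/H_0\otimes H/H_{n-2}$ induced by
$\Delta$ has kernel $H_{n-1}$. By (H1) it restricts to an embedding
$$H_n/H_{n-1}\hookrightarrow H_1/H_0\otimes H_{n-1}/H_{n-2}.$$
By (H2), $H_1/H_0\cong P_1$. So if $\dim P_1\le1$, then $\dim H_n\le n+1$ for all
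$n$. Every finite-dimensional subspace $V$ lies in some $H_m$, and
$V^n\subset H_{mn}$, so this would give $\GK H\le1$.

Hence there are independent elements $x,y\in P_1$. Proposition \ref{eigen}(b)
gives $f\in P_1\setminus kx$ with $[x,f]\in kf+kx$. Then $\mathbf h=kx+kf$ is a
$2$-dimensional Lie subalgebra of $P_1$, and (H3) applies.
\end{proof}

\begin{proposition}\label{mixed}
Let $H$ be a pointed Hopf domain of finite GK-dimension with $G\ne\{1\}$ and
$H\ne H_0$. Then $H$ has a Hopf subalgebra isomorphic to $A(0,\xi)$, $A(1,\xi)$ or
$C(2)$, for some $\xi\in k^\times$.
\end{proposition}

\begin{proof}
By (H2), there are $g\in G$ and $y\in P_g\setminus k[G]$. If $g\ne1$, put $x=g$
and $b=1$. If $g=1$, take any $x\ne1$ in $G$ and put $b=0$. In either case $g=x^b$
and $x$ has infinite order. By Proposition \ref{eigen}(a) and \eqref{trivial},
there is $f\in P_g\setminus k[G]$ with
$$xfx^{-1}=\xi f+\beta(g-1).$$
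Here $\xi\ne0$, since otherwise $f=\beta(g-1)$. As in \cite{Z}, we normalize this
relation. If $\xi\ne1$, we add $\beta(\xi-1)^{-1}(g-1)$ to $f$, which makes
$\beta=0$. If $\xi=1$ and $\beta(g-1)\ne0$, then $b=1$, and we divide $f$ by
$\beta$. We arrive at
$$xf=\xi fx,\qquad\text{or}\qquad b=1\ \text{ and }\ xf=fx+x^2-x,$$
still with $f\in P_g\setminus k[G]$. Accordingly there is a Hopf algebra map from
$A(b,\xi)$ or from $C(2)$ to $H$ that sends the two generators to $x$ and $f$. It
takes the spanning monomials of Example \ref{AC} to the elements $x^if^j$, which
are linearly independent by Theorem \ref{powers}. So the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $G$ is torsion-free, $\GK k[G]=0$ holds exactly when $G=\{1\}$, that is,
when $H$ is connected. Also $\GK k[G]\le\GK H<\infty$. Thus parts (1), (2) and (3)
follow from Propositions \ref{connected}, \ref{group} and \ref{mixed},
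respectively.

At least one part always applies: (1) if $G=\{1\}$, (2) if $H=k[G]$, and (3)
otherwise. The Hopf subalgebra obtained has GK-dimension $2$, by the PBW theorem
for $U(\mathbf h)$, evidently for $k[\mathbb Z^2]$, and by Example \ref{AC} in the
last case.
\end{proof}

\begin{remark}
Characteristic zero enters only through (H3). The absence of zero divisors is
used only to make $G$ torsion-free and to prove Theorem \ref{powers}. In
particular, Propositions \ref{group} and \ref{connected} do not assume it, just
as their counterparts in \cite{Z} do not.
\end{remark}

We close with an example showing that Theorem \ref{powers} needs the hypothesis
that $H$ is a domain.

\begin{example}
The Hopf algebra $E(0)$ of \cite{Z} is generated by a group-like element $g$, its
inverse, and a $(1,g)$-primitive element $y\notin k[g^{\pm1}]$, subject to
$gy=-yg$ and $y^2=g^2-1$. The second relation violates the conclusion of Theorem
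\ref{powers}. It says that $p(y)$ is group-like for $p(t)=t^2+1$. With $\mu^2=-1$,
the computation in Lemma \ref{nogrouplike} turns it into the pair of zero divisors
$$(y+\mu g-\mu)(y+\mu g+\mu)=0.$$
\end{example}

\end{document}
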